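# Self-Duality without Tambara–Yamagami Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional theory is often said to be self-dual under gauging a finite Abelian group $G$ exactly when $G$ extends to a Tambara–Yamagami (TY) category. We show that this fails for every non-trivial $G$, and we determine what replaces it. Suppose that the invertible symmetries form a compact Lie group and that the self-duality identifies the dual symmetry with $G$. Then $G$ extends to a $\mathbb Z_{2^k}$-graded fusion category, with $k=1$ the TY case. For every $G$ and $k$ we construct a unitary rational CFT in which $k$ cannot be lowered. Without the identification, finiteness itself is lost: for every $G$ there is a self-dual rational CFT in which no duality line for $G$ lies in any fusion category. We also construct a Kramers–Wannier self-dual CFT with no TY symmetry for any group.

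## 1 Introduction

Half-space gauging is the most widely used source of non-invertible symmetries. Its prototype is the critical Ising model, whose invariance under $\mathbb Z_2$ gauging produces a line with $\mathcal N\times\mathcal N=1+\eta$. The recent lectures [1, §3.5] state the general principle as an equivalence: self-duality under gauging $G$ holds if and only if $G$ extends to a TY category [2]. A weaker version, that self-duality guarantees a duality line generating a fusion category together with $G$, appears in [3, §2.4].

That TY symmetry implies self-duality is well established [1, 4]. In the other direction, half-space gauging provides a line with
$$\mathcal N\times\overline{\mathcal N}=\sum_{a\in G}a ,\tag{1.1}$$
and nothing more [5, 6]. We call any such line a *duality line for $G$*.

Individual duality lines with non-TY fusion rules are known [7–9]. They do not settle the question, because fusing a duality line with an invertible line gives another duality line, and one of these might be of TY type. To our knowledge, no theory has been shown to be self-dual with every choice failing, and no general replacement for the equivalence has been proved. We do both here.

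Two definitions are needed. A duality line is *matched* if $\overline{\mathcal N}\otimes\mathcal N\cong\mathcal N\otimes\overline{\mathcal N}$ as algebras. This says that the self-duality carries the dual symmetry back to $G$, including its discrete torsion. For $k\geq1$, a *$\mathrm{TY}_k$ extension* of $G$ consists of a duality line $\mathcal N$ and an invertible line $U$ with
$$\mathcal N\times\mathcal N=\sum_{a\in G}aU ,\tag{1.2}$$
such that the first positive power of $U$ lying in $G$ is $U^{2^{k-1}}$. A $\mathrm{TY}_1$ extension is a TY extension. We write $\kappa(\mathcal X,G)$ for the least $k$ realized in the theory $\mathcal X$, allowing any discrete torsion, and set $\kappa=\infty$ if there is none.

Our first result uses the following hypothesis. It is automatic when there are finitely many invertible lines, and is expected for any CFT with discrete spectrum.

> **(C)** The invertible lines form a compact Lie group, and those commuting with a given duality line form a closed subgroup.

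**Theorem 1.** *Assume (C). Then $G$ has a matched duality line if and only if it has a $\mathrm{TY}_k$ extension for some $k$.*

The next result shows that Theorem 1 cannot be improved for any group. Neither it nor Theorem 3 uses (C).

**Theorem 2.** *Let $G$ be any non-trivial finite Abelian group, and let $k\in\{1,2,\dots,\infty\}$. There is a unitary rational CFT $\mathcal X$, self-dual under gauging $G$, with $\kappa(\mathcal X,G)=k$. Moreover:*

*(a) if $k<\infty$, every fusion category of lines in $\mathcal X$ containing a duality line for $G$ has rank at least $2^{k-1}(|G|+1)$;*

*(b) if $k=\infty$, no fusion category of lines in $\mathcal X$ contains a duality line for $G$.*

One might still hope that self-duality forces a TY symmetry for some other group. This also fails.

**Theorem 3.** *(a) There is a unitary CFT with $c=6$ which has a matched duality line for $\mathbb Z_2$, but no TY symmetry for any non-trivial group.*

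*(b) For every non-trivial finite Abelian $F$, there is a unitary CFT which is self-dual under gauging $F\times F$, but in which no duality line for any non-trivial finite group lies in a fusion category. For cyclic $F$ it has $c=2$.*

Throughout, theories are bosonic unitary CFTs with discrete spectrum and a unique vacuum. "Line" means a topological line of finite quantum dimension. We take as given the usual semisimple calculus of such lines and the standard facts about toroidal CFTs listed in Section 3.1. We make no claim about non-invertible lines that are not duality lines.

Section 2 proves Theorem 1. Section 3 turns the problem into lattice theory for toroidal CFTs, and Section 4 proves Theorems 2 and 3. Related work is collected at the end of each section.

## 2 Duality Lines and Their Fusion

### 2.1 Half-space gauging

A gauging of $G$, including its discrete torsion, is specified by an algebra structure on $\mathcal A=\bigoplus_{a\in G}a$. We use the following known result [5, 6]: one has $\mathcal X/\mathcal A\cong\mathcal X$ if and only if there is a line $\mathcal N$ with $\mathcal N\otimes\overline{\mathcal N}\cong\mathcal A$ as algebras.

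Such a line is simple, has quantum dimension $\sqrt{|G|}$, and is the gauging interface composed with an isomorphism of theories. Algebraically, it is an invertible $(\mathcal A,1)$-bimodule.

The opposite product $\overline{\mathcal N}\otimes\mathcal N$ is the algebra whose gauging undoes the first one. It is the sum of the $|G|$ invertible lines of the dual symmetry, regarded as lines of $\mathcal X$. These need not be the lines of $G$, which is why being matched is an additional condition.

### 2.2 Matched lines

**Lemma 1.** *A duality line $\mathcal N$ is matched if and only if (1.2) holds for some invertible $U$. In that case $U$ commutes with $\mathcal N$ and normalizes $G$. If $U$ has order $m\le\infty$ modulo $G$, then $\mathcal N$ generates a category with exactly $m(|G|+1)$ simple lines.*

*Proof.* Suppose that $\mathcal N$ is matched. It is then both an invertible $(\mathcal A,1)$-bimodule and an invertible $(1,\mathcal A)$-bimodule. Hence $U=\mathcal N\otimes_{\mathcal A}\mathcal N$ is an invertible line. It is a summand of $\mathcal N\otimes\mathcal N$ because $\mathcal A$ is separable.

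Now let $U$ be any invertible summand of $\mathcal N\otimes\mathcal N$, for any duality line $\mathcal N$. Bending a leg of the junction $U\to\mathcal N\otimes\mathcal N$ and using simplicity gives
$$\mathcal N\cong U\,\overline{\mathcal N}\cong\overline{\mathcal N}\,U .\tag{2.1}$$
Therefore $\mathcal N\mathcal N\cong\mathcal N\overline{\mathcal N}U=\mathcal AU$, which is (1.2). We also obtain algebra isomorphisms
$$\overline{\mathcal N}\otimes\mathcal N\cong(\mathcal NU^{-1})\otimes\overline{(\mathcal NU^{-1})}\cong\mathcal N\otimes\overline{\mathcal N},$$
so $\mathcal N$ is matched. This proves the equivalence.

Equation (2.1) gives $U\mathcal N\cong\mathcal NU$, and hence $U\mathcal AU^{-1}\cong\mathcal A$. The lines $aU^j$ and $\mathcal NU^j$ are therefore closed under fusion and orientation reversal. Finally, $\mathcal NU^i\cong\mathcal NU^j$ holds exactly when $U^{i-j}$ is a summand of $\overline{\mathcal N}\mathcal N$, that is, when $U^{i-j}\in G$. This gives the count. $\square$

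In particular, a $\mathrm{TY}_k$ extension is a fusion category of rank $2^{k-1}(|G|+1)$. It is graded by $\mathbb Z_{2^k}$, with $\mathcal N$ in degree one, $U$ in degree two and $G$ in degree zero.

### 2.3 Removing the continuous and odd parts

We now prove Theorem 1. One direction is contained in Lemma 1. For the other, we start from a matched line and modify it until $U$ has order a power of two.

Let $C$ be the closure of the group generated by $U$. By (C), it is a compact Abelian Lie group commuting with $\mathcal N$. If it has $q$ components, then $U^q$ lies in its identity component, which is a torus. We may thus choose $Y\in C$ with $Y^{2q}=U^{-q}$. The duality line $\mathcal N'=\mathcal NY$ then satisfies
$$\mathcal N'\times\mathcal N'=\mathcal A\,U',\qquad U'=UY^2,\qquad (U')^q=1 .$$
Write $q=2^eb$ with $b$ odd. The duality line $\mathcal N'(U')^{(b-1)/2}$ squares to $\mathcal A\,(U')^b$, and the order of $(U')^b$ divides $2^e$. This is a $\mathrm{TY}_k$ extension for some $k$. $\square$

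The theorem also explains why the familiar examples are of TY type.

**Corollary.** *Assume (C), and let $G$ be cyclic. Suppose that every non-anomalous subgroup isomorphic to $G$ is conjugate to $G$, and that the normalizer of $G$, taken modulo $G$, has no element of order two. Then self-duality under gauging $G$ is equivalent to the existence of a TY extension.*

*Proof.* Given a duality line, multiply it on the right by an invertible line so that the group in $\overline{\mathcal N}\mathcal N$ becomes $G$. A cyclic group has no discrete torsion, so the new line is matched. Theorem 1 gives a $\mathrm{TY}_k$ extension, and the assumption on the normalizer forces $k=1$. The converse is immediate. $\square$

**Example:** Both assumptions hold when $G$ is cyclic and is the full group of invertible symmetries, as in the Ising model.

### Further references

Self-duality under gauging a general algebra is treated in [6, 10]. The categories in Lemma 1 belong to the known class of generalized TY categories [11]. Fusion rules of the form (1.2) also occur in spin chains, with $U$ a lattice translation [12].

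## 3 Duality Lines in Toroidal Theories

To exclude a TY extension we must control all duality lines at once. Toroidal CFTs allow this.

### 3.1 The lattice dictionary

A toroidal CFT $\mathcal X(\Gamma)$ with $c=d$ is specified by an even unimodular lattice $\Gamma$ of signature $(d,d)$, together with an orthogonal splitting
$$V=\Gamma\otimes\mathbb R=V_+\oplus V_-$$
into positive and negative definite subspaces. The $U(1)$ currents are labelled by $V$. The vertex operators $\mathcal O_\lambda$, with $\lambda\in\Gamma$, have weights $(h,\bar h)=(\lambda_+^2/2,-\lambda_-^2/2)$. We write
$$K=O(V_+)\times O(V_-),\qquad T=\mathrm{Hom}(\Gamma,U(1)),$$
and call the elements of $T$ *shifts*.

Vectors, subspaces and linear maps are *rational* if they are defined over $\Gamma\otimes\mathbb Q$. The CFT is rational when the splitting is. A vector is *chiral* if it lies in $V_+$ or $V_-$, and a *root* is a chiral vector of $\Gamma$ with norm $\pm2$. We only use root-free theories, which have exactly $2d$ currents.

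The following facts are standard; see e.g. [13, 14].

1. An isomorphism $\mathcal X(\Gamma)\to\mathcal X(\Gamma')$ acts on the currents by some $g\in K$ with $g\Gamma=\Gamma'$, and sends $\mathcal O_\lambda$ to a multiple of $\mathcal O_{g\lambda}$. Every such $g$ arises, and two isomorphisms with the same $g$ differ by a shift.

2. A finite group $G\subset T$ is determined by its neutral sublattice $\Lambda$, and is the character group of $\Gamma/\Lambda$. Its gaugings correspond one-to-one with the even unimodular lattices $\Gamma'\subset V$ satisfying $\Gamma\cap\Gamma'=\Lambda$. The gauged theory is $\mathcal X(\Gamma')$.

3. A duality line for such a $G$ acts on local operators as $\sqrt{|G|}$ times an isomorphism $\mathcal X(\Gamma)\to\mathcal X(\Gamma')$, followed by projection onto charges in $\Lambda$. In particular, it acts on the currents as $\sqrt{|G|}\,g_{\mathcal N}$ with $g_{\mathcal N}\in K$, and $g_{\overline{\mathcal N}}=g_{\mathcal N}^{-1}$.

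The duality lines for $G$, over all choices of discrete torsion, thus correspond up to shifts to the solutions of
$$g\in K,\qquad\Gamma\cap g\Gamma=\Lambda .\tag{3.1}$$
Since $g\Gamma$ is an integral lattice containing $\Lambda$, every solution is rational and satisfies
$$g\Gamma\subset\Lambda^*\subset\tfrac1{|G|}\Gamma .\tag{3.2}$$

### 3.2 Three criteria

**Lemma 2.** *Let $G$ be a finite group of shifts in a root-free toroidal CFT, and let $\mathcal N$ denote a duality line for $G$.*

*(a) $\mathcal N$ is matched if and only if $g_{\mathcal N}^2\Gamma=\Gamma$.*

*(b) If $\mathcal N$ lies in a fusion category, then $g_{\mathcal N}$ has finite order.*

*(c) $G$ has a TY extension if and only if (3.1) has a solution with $g^2=1$.*

*Proof.* (a) The algebras $\mathcal N\overline{\mathcal N}$ and $\overline{\mathcal N}\mathcal N$ correspond to the lattices $g_{\mathcal N}\Gamma$ and $g_{\mathcal N}^{-1}\Gamma$. They are isomorphic exactly when these lattices agree.

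(b) The fusion matrix of $\mathcal N$ is non-negative, with spectral radius $\sqrt{|G|}$. Its minimal polynomial annihilates $\mathcal N$ in the fusion ring, and hence annihilates the action of $\mathcal N$ on currents. So if $z$ is an eigenvalue of $g_{\mathcal N}$, then $\sqrt{|G|}\,z$ is an eigenvalue of the fusion matrix of maximal modulus. The Perron–Frobenius theorem, applied to the irreducible diagonal blocks, shows that $z$ is a root of unity. Since $g_{\mathcal N}\in K$ is diagonalizable, it has finite order.

(c) The TY fusion rule, evaluated on currents, gives $g_{\mathcal N}^2=1$.

Conversely, let $g^2=1$ and choose $\mathcal N$ with $g_{\mathcal N}=g$. This line is matched by (a), so Lemma 1 provides $U$. On the neutral sector, $\hat g=\mathcal N/\sqrt{|G|}$ is an automorphism, and $U$ acts as $\hat g^2$. Since $\hat g^2$ fixes the currents, it is a character $t$ of $\Lambda$.

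If $g\lambda=-\lambda$, then $\hat g\mathcal O_\lambda=\alpha\mathcal O_{-\lambda}$ and $\hat g\mathcal O_{-\lambda}=\beta\mathcal O_\lambda$. Invariance of the two-point function gives $t(\lambda)=\alpha\beta=1$. Hence $t$ factors through $\lambda\mapsto\lambda+g\lambda$. Extending characters, we can write $t(\lambda)=u(\lambda+g\lambda)$ with $u\in T$. For the line $\mathcal Nu^{-1}$, the corresponding $U$ acts trivially on the neutral sector, and so lies in $G$. $\square$

**Example:** At $c=1$ we have $K=\mathbb Z_2\times\mathbb Z_2$. Self-duality under gauging shifts therefore always gives a TY extension, in agreement with [3].

### 3.3 Generic deformations

Our strategy is to begin with a theory having a desired duality $g$, and then to break the unwanted ones by a $g$-invariant current-current deformation. We now determine what survives.

Fix a splitting and a rational $g\in K$. Let $\Phi$ be the space of linear maps $\phi:V_+\to V_-$ commuting with $g$. For $\|\phi\|<1$ we obtain a new $g$-invariant splitting
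$$V_+^\phi=\{(x,\phi x)\},\qquad V_-^\phi=\{(\phi^{\mathsf T}y,y)\},$$
with group $K_\phi$.

Each complex eigenspace of $g$ decomposes as $V_z=V_{z,+}\oplus V_{z,-}$. Let $W\subset V$ be the real subspace spanned by those $V_z$ for which one of the two summands vanishes. We call an isometry *forced* if it preserves $W$ and acts on $W^\perp$ as a polynomial in $g$.

**Lemma 3.** *(a) For almost every $\phi$, all rational elements of $K_\phi$ are forced, and all rational chiral vectors lie in $W$.*

*(b) Suppose that the original splitting is rational, and fix an integer $M\ge1$. There is a rational $\phi$ such that all $\gamma\in K_\phi$ with $M\gamma\Gamma\subset\Gamma$ are forced, and all roots lie in $W$.*

*Proof.* Suppose that $\gamma\in K_\phi$ for all $\phi$. Taking $\phi=0$ gives $\gamma=(\gamma_+,\gamma_-)$, and then $\gamma_-\phi=\phi\gamma_+$ for all $\phi\in\Phi$. So $\gamma$ commutes with every $\phi$ and every $\phi^{\mathsf T}$, extended by zero to $V$.

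After complexification, these maps span all the spaces $\mathrm{Hom}(V_{z,\pm},V_{z,\mp})$. When both $V_{z,+}$ and $V_{z,-}$ are non-zero, they generate $\mathrm{End}(V_z)$, so $\gamma$ acts on $V_z$ as a scalar. The map $\gamma$ also preserves their common kernel $W$. Hence $\gamma$ is forced. Similarly, a vector lying in $V_+^\phi$ for all $\phi$, or in $V_-^\phi$ for all $\phi$, lies in this common kernel.

It follows that each unforced isometry belongs to $K_\phi$ only on a proper algebraic subset of $\Phi$. Likewise, each vector outside $W$ is chiral only on a proper algebraic subset. There are countably many rational isometries and vectors, which proves (a).

For (b), restrict to $\|\phi\|\le\frac12$. The groups $K_\phi$ then lie in a fixed bounded set, as do the possible roots. The isometries with $M\gamma\Gamma\subset\Gamma$ form a discrete set, so only finitely many proper algebraic subsets must be avoided. The space $\Phi$ is rational, so its rational points are dense, and one of them avoids these subsets. $\square$

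### Further references

The description of topological interfaces by $O(d,d,\mathbb Q)$ is due to [13], and was applied to duality lines at $c=2$ in [8, 15]. Constructing TY lines from involutions is standard practice; see e.g. [16, 17], and [14] for the problem of lifting lattice isometries. The idea behind Lemma 3 is familiar from the computation of endomorphisms of a generic Abelian variety in a family [18].

## 4 Self-Dual Theories without TY Symmetry

Write $G=\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_r}$ with all $n_i\ge2$. We will use two building blocks made from the hyperbolic plane, whose basis satisfies $e^2=f^2=0$ and $e\cdot f=1$.

- **The circle $C_n$.** This is one hyperbolic plane, with $V_\pm=\mathbb R(ne\pm f)$ and the involution $s:ne\leftrightarrow f$. It describes the compact boson at $R^2=n$. The sublattice $C_n\cap sC_n$ has basis $\{ne,f\}$ and quotient $\mathbb Z_n$.

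- **The spectator $S_m$.** This is a sum of $m$ hyperbolic planes with bases $e_j,f_j$ for $j\in\mathbb Z_m$. The spaces $V_\pm$ are spanned by the vectors $e_j\pm f_j$, and $\sigma$ is the cyclic permutation $j\mapsto j+1$. Every $m$-th root of unity is an eigenvalue of $\sigma$ on both $V_+$ and $V_-$.

### 4.1 Every finite value of $k$

Schematically, we tensor a TY-symmetric theory with a spectator. We then couple the two so that the duality survives only when accompanied by a permutation of order $2^k$.

More precisely, set $m=2^k$ and
$$\Gamma=C_{n_1}\oplus\dots\oplus C_{n_r}\oplus S_m,\qquad g=s\oplus\dots\oplus s\oplus\sigma .$$
The lattice $\Lambda=\Gamma\cap g\Gamma$ defines a non-anomalous group of shifts isomorphic to $G$. Because of the spectator, $W=0$. Lemma 3(b) with $M=|G|$ then gives a root-free rational CFT $\mathcal X$ with $c=r+2^k$. It is self-dual under gauging $G$, since $g\in K_\phi$.

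We first find all duality lines. Let $\gamma$ solve (3.1). By (3.2) it is forced, so $\gamma=\sum_{j=0}^{m-1}x_jg^j$ with real $x_j$. The vector $\gamma e_0=\sum_jx_je_j$ lies in $\Lambda^*$ and each $f_j$ lies in $\Lambda$, so the $x_j$ are integers. On the other hand,
$$1=\gamma e_0\cdot\gamma f_0=\sum_jx_j^2 .$$
Thus $\gamma=\pm g^j$. Even powers of $g$ preserve $\Gamma$, so $j$ is odd.

By Lemma 2(a), every duality line for $G$ is therefore matched. Its line $U$ acts on currents as $\gamma^2=g^{2j}$, which has order $2^{k-1}$. Since $G$ fixes the currents, $U$ has order at least $2^{k-1}$ modulo $G$. This gives $\kappa\ge k$, and Lemma 1 gives the rank bound in Theorem 2(a).

It remains to realize the value $k$. Choose $\mathcal N$ with $g_{\mathcal N}=g$, and let $\hat g=\mathcal N/\sqrt{|G|}$ on the neutral sector. Then $\hat g^m$ is a character $t$ of $\Lambda$, which is $g$-invariant because it commutes with $\hat g$.

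Now $g$ permutes a basis of $\Lambda$, formed by the vectors $n_ie,f$ of the circles and $e_j,f_j$ of the spectator. Choosing one $m$-th root of $t$ on each orbit gives a $g$-invariant character $u$ of $\Lambda$ with $u^m=t$. Extend $u$ to a shift and replace $\mathcal N$ by $\mathcal Nu^{-1}$. Then $\hat g^m=1$, so $U^{m/2}\in G$. Hence $\kappa(\mathcal X,G)=k$, which proves Theorem 2 for finite $k$. $\square$

**Example:** For $G=\mathbb Z_2$ and $k=2$ we obtain a rational CFT with $c=5$ and
$$\mathcal N\times\overline{\mathcal N}=1+\eta,\qquad\mathcal N\times\mathcal N=(1+\eta)U,\qquad U\notin\{1,\eta\}.$$
No line in this theory squares to $1+\eta$.

### 4.2 Dualities of infinite order

We next need a rational rotation of infinite order that corresponds to gauging $\mathbb Z_n$. For $n\ge2$, set
$$\delta=\sqrt{1-4n},\qquad\pi=\frac{1+\delta}2,\qquad z=\frac{\pi}{\bar\pi},$$
so that $\pi\bar\pi=n$ and $\pi+\bar\pi=1$. It follows that
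$$z-1=\delta/\bar\pi,\qquad z^2-1=\delta/\bar\pi^2 .\tag{4.1}$$
Let $L$ be the ring of integers of $E=\mathbb Q(\delta)$, with the even form $\mathrm{Tr}(x\bar y)$. Its dual is $L^*=L/\sqrt{\mathrm{disc}\,E}$, so $\delta L^*\subset L$. A subscript $p$ will denote tensoring with the $p$-adic integers.

If $p\nmid n$, then $z$ is a unit in $L_p$. If $p\mid n$, the polynomial $x^2-x+n$ reduces to $x(x-1)$ modulo $p$. By Hensel's lemma $p$ splits in $E$, and $L_p=L_p^*$ is a product of two copies of the $p$-adic integers. In these coordinates $z=(nu,(nu)^{-1})$ for a unit $u$. Combining the primes,
$$L/(L\cap zL)\cong\mathbb Z_n .\tag{4.2}$$

Now glue $L$ to its negative to form the even unimodular lattice
$$P_n=\{(x,y)\in L^*\times L^*:\ x-y\in L\},\qquad(x,y)^2=\mathrm{Tr}(x\bar x)-\mathrm{Tr}(y\bar y).$$
Take $V_+$ and $V_-$ to be the $x$- and $y$-planes, and let $\rho(x,y)=(zx,y)$. For $p\nmid n$, equation (4.1) gives $(z-1)L_p^*\subset L_p$, so $\rho$ preserves $(P_n)_p$. For $p\mid n$ we have $(P_n)_p=L_p\times L_p$. Therefore
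$$P_n/(P_n\cap\rho P_n)\cong\mathbb Z_n .$$

This is not yet a counterexample. Complex conjugation preserves $P_n$, and its product with $\rho$ is an involution. No $\rho$-invariant deformation can move the $x$-plane, so we must break this reflection in another way. We do so by gauging an auxiliary $\mathbb Z_\ell$ that ties the $x$-plane to a spectator.

**The theory.** Set $n=n_1$, and choose a prime $\ell$ which splits in $E$ and does not divide $2|G|(4n-1)$. Define
$$\Gamma_0=P_n\oplus C_{n_2}\oplus\dots\oplus C_{n_r}\oplus S_{\ell-1},\qquad g=\rho\oplus s\oplus\dots\oplus s\oplus\sigma .$$
The number $z$ is not a root of unity, by (4.2). All eigenvalues of $g$ other than $z$ and $\bar z$ are $(\ell-1)$-th roots of unity, and occur in the spectator. Hence $W$ is exactly the $x$-plane.

On $L/\ell L=\mathbb F_\ell\times\mathbb F_\ell$, the element $z$ acts as $(\xi,\xi^{-1})$, and $\xi^2\ne1$ by (4.1). In $\Gamma_0/\ell\Gamma_0$ consider
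$$v=v_1+v_2,\qquad v_1=(1,0)\in L/\ell L,\qquad v_2=\sum_j\xi^{-j}e_j .$$
This vector is isotropic and satisfies $gv=\xi v$.

We now use Kneser's neighbor construction [19]. It gives a bijection between isotropic lines in $\Gamma_0/\ell\Gamma_0$ and even unimodular lattices meeting $\Gamma_0$ in a sublattice of index $\ell$. For a lift $\tilde v$ of $v$ with $\tilde v^2\in2\ell^2\mathbb Z$, the neighbor is
$$\Gamma=\{\lambda\in\Gamma_0:\ \lambda\cdot\tilde v\in\ell\mathbb Z\}+\mathbb Z\,\tilde v/\ell .$$
It agrees with $\Gamma_0$ at all primes other than $\ell$. An isometry preserving $(\Gamma_0)_\ell$ preserves $\Gamma_\ell$ if and only if it preserves the line $\mathbb F_\ell v$.

In particular $g$ preserves $\Gamma_\ell$. The lattice $\Lambda=\Gamma\cap g\Gamma$ therefore satisfies
$$\Gamma/\Lambda\cong\Gamma_0/(\Gamma_0\cap g\Gamma_0)\cong G.$$
Apply Lemma 3(b) to $\Gamma$ with $M=|G|$. This gives a rational CFT $\mathcal X$ with $c=r+\ell$, self-dual under gauging $G$.

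To see that $\mathcal X$ is root-free, take $\lambda\in\Gamma\cap W$. Its spectator component vanishes while $v_2\ne0$, so the coefficient of $\tilde v/\ell$ in $\lambda$ is divisible by $\ell$. Thus $\lambda\in L$, and $\lambda$ is orthogonal to $v_1$ modulo $\ell$. In the plane $L/\ell L$, the isotropic line $\mathbb F_\ell v_1$ is its own orthogonal complement. Hence $\ell$ divides $\lambda^2$, and $\lambda^2\neq2$.

**Its duality lines.** Let $\gamma$ be any solution of (3.1). It is forced, so it preserves $W$ and commutes with $g$ on $W^\perp$. It also preserves $\Gamma_\ell$, because $\Lambda$ has index prime to $\ell$ in both $\Gamma$ and $\gamma\Gamma$. On $W$ it is a rational isometry of $E$, and so takes one of two forms, with $u\in E$ and $u\bar u=1$.

1. *A reflection $x\mapsto u\bar x$.* The commutator $\gamma g\gamma^{-1}g^{-1}$ then acts as $z^{-2}$ on $W$ and trivially on $W^\perp$. It preserves $(\Gamma_0)_\ell$, of which $L_\ell$ is an orthogonal summand. It also preserves $\Gamma_\ell$, since $\gamma$ and $g$ do. It must therefore preserve $\mathbb F_\ell v$. But it sends $v$ to $\xi^{-2}v_1+v_2$, which is not proportional to $v$. So this case does not occur.

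2. *A rotation $x\mapsto ux$.* If $\gamma$ had finite order, $u$ would be a root of unity, and so $\gamma L=L$. For $p\mid n$ we would then have $L_p\subset\Gamma_p\cap\gamma\Gamma_p=\Lambda_p\subset g\Gamma_p$. This says that $z^{-1}L_p\subset L_p$, which is false.

Every solution of (3.1) thus has infinite order. By Lemma 2(b), no duality line for $G$ lies in a fusion category, and in particular $\kappa=\infty$. This completes the proof of Theorem 2. $\square$

### 4.3 Excluding all other groups

So far we have only excluded duality lines for the given $G$. To treat all groups at once we use generic deformations, for which the following lemma restricts attention to shifts.

**Lemma 4.** *Suppose that $W=0$, and choose $\phi$ as in Lemma 3(a). If the resulting theory is self-dual under gauging a finite group $H$, then $H$ consists of shifts.*

*Proof.* No non-zero rational vector is chiral, so the theory is root-free. We claim that no twisted sector contains a current.

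A sector twisted by a non-trivial shift of finite order has non-zero rational charges. These are not chiral, so $h>0$ and $\bar h>0$.

Any other non-trivial element of $H$ acts on the currents as a polynomial in $g$ different from the identity. Since $W=0$, it acts non-trivially on both $V^\phi_+$ and $V^\phi_-$. Each eigenvalue $e^{2\pi i\alpha}$ with $0<\alpha<1$ contributes $\alpha(1-\alpha)/4$ to the corresponding ground-state weight. So again $h>0$ and $\bar h>0$.

The currents of the gauged theory are therefore just the $H$-invariant ones. Self-duality requires all $2d$ currents to survive, and so $H\subset T$. $\square$

**Proof of Theorem 3(a).** Let $\zeta=e^{2\pi i/8}$. Equip $I=\mathbb Z[\zeta]^3$ with the form
$$x\cdot y=\tfrac14\mathrm{Tr}_{\mathbb Q(\zeta)/\mathbb Q}\left(x_1\bar y_1-x_2\bar y_2+(1+\sqrt2)\,x_3\bar y_3\right).$$
The basis $1,\zeta,\zeta^2,\zeta^3$ is orthonormal for $\frac14\mathrm{Tr}(x\bar y)$. The element $1+\sqrt2=1+\zeta+\zeta^{-1}$ is a unit with one positive and one negative conjugate. Hence $I$ is odd and unimodular, of signature $(6,6)$. Let $\Lambda$ be its even sublattice, and let $g$ be multiplication by $\zeta$.

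Set $b=(1,1,1)$ and $w=(1+\zeta+\zeta^2+\zeta^3)\,b$. Using $|1+\zeta+\zeta^2+\zeta^3|^2=4+2\sqrt2$, we find
$$b^2=1,\qquad w^2=8,\qquad gw=w-2b .$$
Each of the twelve standard basis vectors has odd norm. Each also has odd product with $w$, because $\zeta^{\pm1}w\equiv w$ modulo $2I$. So $w\cdot x\equiv x^2 \pmod 2$ for all $x\in I$, and
$$\Gamma=\Lambda\cup(w/2+\Lambda)$$
is even and unimodular.

Since $g(w/2)=w/2-b$ and $b$ has odd norm, we have $\Gamma\cap g\Gamma=\Lambda$, of index two in $\Gamma$. Since $g^2(w/2)=w/2-(b+gb)$ and $b+gb\in\Lambda$, we have $g^2\Gamma=\Gamma$.

Place the first factor of $I$ in $V_+$ and the second in $V_-$. Split the third into its two $g$-invariant planes, one positive and one negative. Every eigenvalue of $g$ then occurs on both sides, so $W=0$. Choose $\phi$ as in Lemma 3(a). By Lemma 2(a), the resulting $c=6$ theory has a matched duality line for $\mathbb Z_2$.

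Suppose that it had a TY symmetry for a non-trivial group $H$. By Lemma 4, $H$ consists of shifts. By Lemma 2(c), there is then a rational involution in $K_\phi$ which does not preserve $\Gamma$. But every rational element of $K_\phi$ is a polynomial in $g$, and so lies in the field $\mathbb Q(\zeta)$. The only square roots of unity in a field are $\pm1$, and both preserve $\Gamma$. This is a contradiction. $\square$

**Proof of Theorem 3(b).** With $L$ and $z$ as in Section 4.2, define
$$Q_n=L\times L^*,\qquad(x,y)\cdot(x',y')=\mathrm{Tr}(x\bar y'+x'\bar y),\qquad V_\pm=\{(x,\pm x)\}.$$
This lattice is even and unimodular, of signature $(2,2)$. Let $g$ multiply both $x$ and $y$ by $z$. Since $L^*\cong L$ as an $L$-module, (4.2) gives
$$Q_n/(Q_n\cap gQ_n)\cong\mathbb Z_n\times\mathbb Z_n .$$

Let $\Gamma$ be the sum of one such block for each cyclic factor of $F$, with $g$ acting blockwise. Then $W=0$. Choosing $\phi$ as in Lemma 3(a) gives a theory which is self-dual under gauging $F\times F$.

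Let $\mathcal N$ be a duality line for a finite group $H$, and suppose that it lies in a fusion category. By Lemma 4, $H$ consists of shifts, and by Lemma 2(b), $g_{\mathcal N}$ has finite order. Being a rational polynomial in $g$, it acts on each block as multiplication by an element of the corresponding field $E$. That element is a root of unity, so it preserves $L$ and $L^*$. Hence $g_{\mathcal N}\Gamma=\Gamma$, and $H$ is trivial. $\square$

**Example:** For $F=\mathbb Z_2$, this is the sigma model on the two-torus with complex structure $\tau=(1+\sqrt{-7})/2$ and generic Kähler modulus. Gauging a suitable $\mathbb Z_2$ of momentum and $\mathbb Z_2$ of winding returns the same torus, rotated through an angle with $\cos\theta=-3/4$. The theory is self-dual, yet it has no TY symmetry. By the example in Section 3.2, no root-free toroidal theory of smaller central charge behaves this way under gauging shifts.

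### Further references

Duality lines at complex multiplication points with $c=2$ were studied in [7, 8]. Defects acting by rotations of infinite order are also known in Maxwell theory [20]; see also [21]. The new ingredient in this section is the exclusion of every alternative choice of duality line.
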